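\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\dd}{\mathsf d_\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
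\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[The branching threshold for a degenerate Bernoulli weight]{The Branching Threshold and the Regularity of the Contact Set for a Cooperative System with a Degenerate Bernoulli Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers $\bu:D\to\R^m_+$ of
\[
J(\bu)=\int_D\bigl(|\nabla\bu|^2+\dist(x,\Sigma)^{2\gamma}\chi_{\{|\bu|>0\}}\bigr)\,dx,
\]
where $\Sigma\subset\R^n$ is a $C^{1,\rm Dini}$ hypersurface. Du, Yang and Yang singled out branching points, where different phases meet on $\Sigma$, as the vectorial feature of this problem. Whether such points exist was left open.

We show that there is a sharp threshold, located at the exponent $\gamma=1/2$ of gravity water waves. In the plane, and for $m\ge2$, branching points can occur if and only if $\gamma\ge1/2$. In every dimension, if $\gamma<1/2$, then outside a closed set of dimension at most $n-3$ the contact set is a $C^1$ edge, along which two $C^1$ sheets of the free boundary meet at the angle $\pi/(1+\gamma)$. If $\gamma\ge1/2$, the branching set can have dimension $n-2$. Outside a set of dimension at most $n-3$, it consists of points where two such edges touch tangentially. The threshold comes from an explicit family of solutions bounded by hyperbolas.
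\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

The integers $n\ge2$, $m\ge1$ and the exponent $\gamma>0$ are fixed.
\begin{itemize}
\item $p=1+\gamma$, \ $\beta=\pi/(2p)$, \ $\kappa=p^{-1}\sin^\gamma\beta$;
\item $x=(x_1,x_2,x'')\in\R\times\R\times\R^{n-2}$, \ $z=x_1+ix_2=re^{i\theta}$;
\item $W=\{r>0,\ |\theta|<\beta\}$, with \emph{edge} $E=\{r=0\}$ and two \emph{faces} $\{r>0,\ \theta=\pm\beta\}$;
\item $\Phi=\kappa r^p\cos p\theta$ in $W$ and $\Phi=0$ elsewhere;
\item $\Phi^\pm(x)=\Phi(\pm x_1,x_2,x'')$, \ $W^\pm=\{\Phi^\pm>0\}$;
\item $\Sp$: the unit vectors of $\R^m$ with nonnegative entries;
\item $\dd=\dist(\cdot,\Sigma)$, \ $Q=\dd^\gamma$;
\item $\Omega_\bu=\{|\bu|>0\}$, \ $\Gamma_\Sigma(\bu)=\partial\Omega_\bu\cap\Sigma\cap D$, the \emph{contact set};
\item $\bu_{x,\rho}(y)=\rho^{-p}\bu(x+\rho y)$;
\item $\dim$: Hausdorff dimension. A set of negative dimension is empty.
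\end{itemize}

\section{Introduction and Main Results}

\subsection{Introduction to the problem}

Let $D\subset\R^n$ be open and let $\Sigma$ be a closed embedded $C^{1,\rm Dini}$ hypersurface. We consider
\begin{equation}\label{eq:J}
J(\bu;D)=\int_D\bigl(|\nabla\bu|^2+Q^2\chi_{\Omega_\bu}\bigr)\,dx,\qquad Q=\dd^\gamma .
\end{equation}
A \emph{minimizer} is a map with nonnegative components that minimizes $J$, in every ball $B\subset\subset D$, among such maps with the same trace. Our results are local. They therefore apply to the $\eps_0$-local minimizers of \cite{DYY26}, which are minimizers in small balls \cite[Lemma 3.3]{DYY26}.

For a positive weight, \eqref{eq:J} is the functional of Alt and Caffarelli \cite{AC81} when $m=1$, and the cooperative system of Caffarelli, Shahgholian and Yeressian \cite{CSY18} when $m\ge2$; see also \cite{MTV17,KL18}. In that case $\Omega_\bu$ is locally connected, so the components of $\bu$ cannot separate, and the regularity theory reduces to the scalar one.

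Vanishing weights come from water waves. For $n=2$, $m=1$ and $\gamma=1/2$, critical points supported on one side of a line describe steady gravity waves, and contact points are their stagnation points \cite{VW11,AL12,DPY26}. For scalar minimizers, McCurdy \cite{McC24} proved that the non-degenerate contact points form a rectifiable set. McCurdy and Naples \cite{MN22} excluded cusps when $\Sigma$ is flat.

Du, Yang and Yang \cite{DYY26} took up the vectorial problem. They proved a monotonicity formula and the rectifiability of the non-degenerate contact set. They listed the candidates for planar blow-up limits: six for $\gamma\le1$ and fifteen for $\gamma>1$. They also introduced \emph{multi-phase branching points}, near which two components of $\bu$ have different free boundaries. Their work leaves three questions open.
\begin{enumerate}[(Q1)]
\item Do branching points exist?
\item Which of the listed profiles are minimizers?
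\item Is the free boundary regular up to the contact set?
\end{enumerate}
The answers turn out to change at $\gamma=1/2$.

\subsection{Main results}

\begin{definition}
Let $\Sigma=\{x_2=0\}$ and $\ba,\bb\in\Sp$. We call $\ba\Phi^\pm$ a \emph{wedge} and $\ba\Phi^++\bb\Phi^-$ a \emph{double wedge}. For another hyperplane, the same names refer to the images of these maps under a rotation of $\R^n$ that takes $\{x_2=0\}$ to that hyperplane.
\end{definition}

Thus $\Sigma$ bisects a wedge, and the two halves of a double wedge share their edge.

\begin{maintheorem}[The branching threshold]\label{thm:I}
Let $n=2$ and $\Sigma=\{x_2=0\}$. Every nonzero $p$-homogeneous minimizer is a wedge or a double wedge. Every wedge is a minimizer. For the double wedge $\ba\Phi^++\bb\Phi^-$ the following holds.
\begin{enumerate}[(i)]
\item If $\gamma<1/2$, it is never a minimizer.
\item If $\gamma=1/2$, it is a minimizer if and only if $\ba\cdot\bb=0$.
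\item If $\gamma>1/2$, it is a minimizer whenever
\begin{equation}\label{eq:suff}
\ba\cdot\bb\le1+2\cos\frac{\pi}{1+\gamma}.
\end{equation}
The right-hand side is positive, and it is at least $1$ when $\gamma\ge1$.
\end{enumerate}
\end{maintheorem}

In particular, at most three of the configurations listed in \cite{DYY26} occur. The Stokes corner is not one of them.

\begin{definition}
A contact point $x_0$ is \emph{regular} if some blow-up limit at $x_0$ is a wedge. We write $\Reg(\bu)$ for the set of regular points and $\Sing(\bu)=\Gamma_\Sigma(\bu)\setminus\Reg(\bu)$.

A \emph{branch} at $x_0$ is a component $\mathcal O$ of $\Omega_\bu\cap B_\rho(x_0)$, with $\rho$ small, such that $x_0\in\partial\mathcal O$. We call $x_0$ a \emph{branch point} if it has at least two branches for some $\rho$.
\end{definition}

By Lemma \ref{lem:branch}, every multi-phase branching point in the sense of \cite{DYY26} is a branch point.

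\begin{maintheorem}[Regularity of the contact set]\label{thm:II}
Let $\bu$ be a minimizer, for any $n$, $m$ and $\gamma$. No blow-up limit at a contact point vanishes identically. The set $\Reg(\bu)$ is relatively open in $\Gamma_\Sigma(\bu)$, and near each of its points:
\begin{enumerate}[(i)]
\item the blow-up limit at a contact point is unique and depends continuously on the point;
\item $\Gamma_\Sigma(\bu)$ is an $(n-2)$-dimensional $C^1$ manifold, which is $C^{1,\alpha}$ for some $\alpha>0$ if $\Sigma$ has a H\"older continuous normal;
\item $\partial\Omega_\bu$ is the union of two $C^1$ hypersurfaces with common boundary $\Gamma_\Sigma(\bu)$. They lie on opposite sides of $\Sigma$, and each meets $\Sigma$ at the angle $\beta$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[The singular set and the branch points]\label{thm:III}
Let $\bu$ be a minimizer. All branch points belong to $\Sing(\bu)$.
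\begin{enumerate}[(i)]
\item Suppose that $\gamma<1/2$, or that $\gamma=1/2$ and $m=1$. Then
\[
\dim\Sing(\bu)\le n-3,
\]
and $\Sing(\bu)$ is discrete if $n=3$.
\item For every $\gamma$, outside a set of dimension at most $n-3$, each branch point $x_0$ has exactly two branches $\mathcal O_1,\mathcal O_2$. The maps $\bu\chi_{\mathcal O_j}$ are minimizers for which $x_0$ is regular. Their contact sets are tangent at $x_0$, and their blow-up limits are the two halves of a double wedge.
\item If $\gamma\ge1/2$ and $m\ge2$, then $(\Phi^+,\Phi^-,0,\dots,0)$ is a minimizer in $\R^n$ for $\Sigma=\{x_2=0\}$. Its multi-phase branching set is the $(n-2)$-dimensional plane $E$.
\end{enumerate}
\end{maintheorem}

\begin{corollary}\label{cor:plane}
Let $n=2$. Contact points of minimizers are isolated and have unique blow-up limits. Near each of them, the free boundary consists of two or four $C^1$ arcs. A minimizer with a multi-phase branching point exists if and only if $m\ge2$ and $\gamma\ge1/2$.
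\end{corollary}

\begin{remark}
We leave the following points open. For $1/2<\gamma<1$, the condition \eqref{eq:suff} is only shown to be sufficient; Proposition \ref{prop:nonmin} gives a necessary one. We do not know whether the bound $n-3$ is attained. For $n\ge3$ and $\gamma\ge1/2$, we do not describe the free boundary near points that have a double wedge blow-up but only one branch.
\end{remark}

\subsection{Remarks on branching points and on the proofs}

In the two-phase problem \cite{DSV21} and in the multiphase vectorial problem \cite{SV26}, the phases are required to be disjoint. Here they are free to overlap, and overlapping saves volume. The question is whether two wedges lower their energy by opening a neck at their common edge.

We use the necks given by the conformal map $z=2\sinh t$, which are bounded by hyperbolas. When $\gamma=1/2$ and $\ba\cdot\bb=0$, the Bernoulli condition on the hyperbola reduces to the identity
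\[
2\cosh\tau\,(2\cosh2\tau-1)=2\cosh3\tau,
\]
so the neck is an exact solution. Under \eqref{eq:suff} it is a supersolution, and its dilations keep minimizers inside the double wedge. For $\gamma<1/2$ we compute its energy in closed form and find that it is smaller than that of the double wedge.

Several tools are borrowed. Proving minimality with a family of barriers goes back to Bombieri, De Giorgi and Giusti \cite{BDG69}, and was used for the Bernoulli problem by De Silva and Jerison \cite{DJ09}. The instability of the Stokes corner is a known phenomenon in water waves; see Plotnikov \cite{Plo92}. Theorem \ref{thm:II} follows the improvement of flatness scheme of De Silva \cite{DeS11}. We measure flatness by translations parallel to $\Sigma$, as De Silva and Roquejoffre \cite{DR12} do for the thin one-phase problem. We use $|\bu|$ as a subsolution and one component as a supersolution, as in \cite{DT20}. The barriers have to be adapted to the present problem: their corner must lie on the curved surface $\Sigma$, where the free boundary condition gives no information.

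\subsection{Plan of the paper}

Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:behavior} proves non-degeneracy at contact points and two basic lemmas. Theorem \ref{thm:I} is proved in Section \ref{sec:planar}. Section \ref{sec:flat} contains the improvement of flatness. The remaining statements are proved in Section \ref{sec:structure}.

\section{Preliminaries}\label{sec:prelim}

Let $\bu$ be a minimizer. We use the following facts, always at sufficiently small scales.

\begin{enumerate}[(P1)]
\item \cite[Lemma 3.1, Corollary 3.8]{DYY26} The components of $\bu$ are locally Lipschitz, subharmonic in $D$, and harmonic in $\Omega_\bu$. At a contact point $x_0$ we have $|\nabla\bu|\le C\rho^\gamma$ in $B_\rho(x_0)$. It follows that $|\bu|$ is subharmonic, and so is the norm of any orthogonal projection of $\bu$.
\item \cite[Proposition 3.5]{DYY26} If $y\in\Omega_\bu$ and $\dd(y)\ge h$, then $\sup_{B_h(y)}|\bu|\ge ch^p$.
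\item \cite[Section 5]{DYY26} Let $x_0$ be a contact point and $\rho_k\to0$. A subsequence of $\bu_{x_0,\rho_k}$ converges locally uniformly to a $p$-homogeneous minimizer $\bu_0$ for the hyperplane $T_{x_0}\Sigma$. The \emph{density}
\[
\Theta(x_0)=\int_{B_1\cap\Omega_{\bu_0}}\dist(\cdot,T_{x_0}\Sigma)^{2\gamma}\,dx
\]
does not depend on the subsequence. It is the limit of a Weiss energy which is monotone up to a Dini error.
\item \cite[Theorem IV]{DYY26} Let $n=2$ and $\Sigma=\{x_2=0\}$. A nonzero $p$-homogeneous minimizer is a sum of maps with disjoint positivity sets. Each is a vector of $\Sp$ times one of $\Phi^+$, $\Phi^-$, $\Psi$, $\Psi(x_1,-x_2)$, where
\[
\Psi=p^{-1}\cos^\gamma\!\beta\ r^p\cos p\vartheta\ \ \text{for }|\vartheta|<\beta,\qquad \vartheta=\theta-\pi/2,
\]
and $\Psi=0$ elsewhere.
\item Consider minimizers in a ball whose weights are uniformly Lipschitz and uniformly positive. Suppose they converge uniformly to $\ba v_+$, where $v$ is smooth and $\nabla v\ne0$ on $\{v=0\}$. Then, in smaller balls, their free boundaries are eventually $C^1$ hypersurfaces and converge to $\{v=0\}$ in $C^1$. This is the flatness theory of \cite{CSY18}, which reduces the system to the scalar theorem of \cite{AC81,DeS11}.
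\end{enumerate}

We also record some properties of $\Phi$. In $W$,
\[
\Phi_1:=\partial_1\Phi=\kappa p\,r^\gamma\cos\gamma\theta,\qquad |\nabla\Phi|=\kappa p\,r^\gamma,
\]
and $|\nabla\Phi|=|x_2|^\gamma$ on the faces. Since $\gamma\beta=\pi/2-\beta$, the function $\Phi_1$ is comparable to $|\nabla\Phi|$. Consequently
\begin{align}
\Phi(x+h)&\le\Phi(x+C|h|e_1)&&\text{for all }x,h\in\R^n,\label{eq:cone}\\
\Phi(x+te_1)&\ge\Phi(x)+ct(r+t)^\gamma&&\text{for }x\in\overline W,\ t\ge0.\label{eq:strict}
\end{align}

\section{Behavior of minimizers near contact points}\label{sec:behavior}

For $m=1$ and flat $\Sigma$, the absence of degenerate points is due to \cite{MN22}. The next lemma gives it in general.

\begin{lemma}[Non-degeneracy]\label{lem:nondeg}
If $x\in\overline{\Omega_\bu}\cap D$ and $R$ is small, then $\sup_{B_R(x)}|\bu|\ge cR^p$. In particular, blow-up limits at contact points are nonzero.
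\end{lemma}

\begin{proof}
Suppose that $|\bu|\le M$ in $B_R(x)$, and put $h=C_1M^{1/p}$ with $C_1$ large. By (P2),
\[
\Omega_\bu\cap B_{R-h}(x)\subset\{\dd<h\}.
\]
This strip occupies a fraction at most $C/A$ of any small ball of radius $Ah$. Fix $A$ large. The mean value inequality for $|\bu|$ then gives $|\bu|\le M/2$ in $B_{R-(A+1)h}(x)$.

Now iterate. The total loss of radius is at most $(A+1)h\sum_j2^{-j/p}=CM^{1/p}$. If this were less than $R$, then $\bu$ would vanish near $x$.
\end{proof}

\begin{lemma}[Branches]\label{lem:branch}
If $\mathcal O$ is a component of $\Omega_\bu\cap B$, for a ball $B\subset\subset D$, then $\bu\chi_{\mathcal O}$ is a minimizer in $B$. At a contact point $x_0$, only finitely many components of $\Omega_\bu\cap B_\rho(x_0)$ meet $B_{\rho/2}(x_0)$. Every multi-phase branching point is a branch point.
\end{lemma}

\begin{proof}
Let $\bv$ be a competitor for $\bu\chi_{\mathcal O}$, and put $\bw=\bu-\bu\chi_{\mathcal O}$. The componentwise maximum of $\bv$ and $\bw$ is a competitor for $\bu$, and its energy is at most $J(\bv)+J(\bw)$. Since $J(\bu)=J(\bu\chi_{\mathcal O})+J(\bw)$, the first claim follows.

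By Lemma \ref{lem:nondeg} and (P1), each component that meets $B_{\rho/2}(x_0)$ contains a ball of radius $c\rho$. This gives the second claim.

If $x_0$ has only one branch, then $\Omega_\bu$ coincides with it near $x_0$. By the strong maximum principle, each set $\{u_i>0\}$ is then either empty or equal to $\Omega_\bu$ near $x_0$. So $x_0$ is not a multi-phase branching point.
\end{proof}

The following viscosity property is standard. We give the proof because we also need it on the fixed boundary.

\begin{lemma}[Touching]\label{lem:touch}
Let $x_0\notin\Sigma$, and let $V$ be smooth near $x_0$ with $V(x_0)=0$ and $\nabla V(x_0)\ne0$.
\begin{enumerate}[(i)]
\item If $x_0\in\overline{\Omega_\bu}$ and $|\bu|\le V_+$ near $x_0$, then $|\nabla V(x_0)|\ge Q(x_0)$.
\item If $\ba\in\Sp$, $\ba\cdot\bu(x_0)=0$ and $\ba\cdot\bu\ge V_+$ near $x_0$, then $|\nabla V(x_0)|\le Q(x_0)$.
\end{enumerate}
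Part (i) also holds for $x_0\in\partial D$, if $\bu$ minimizes $J(\cdot\,;D)$ with boundary values that vanish near $x_0$ and is extended by zero.
\end{lemma}

\begin{proof}
(i) Suppose not, and put $u=|\bu|$. Choose in turn $\delta$ small, $M$ large, a small ball $B$ around $x_0$, and $\eta>0$ small. Then
\[
U=(1+\delta)V-MV^2+|x-x_0|^2-\eta
\]
satisfies $\Delta U\le0$ and $|\nabla U|<Q$ in $B$, and $\phi=(u-U_+)_+$ has compact support in $B$. The set $\{u>0\ge U\}$ has positive measure, since $U(x_0)<0$. Replacing $\bu$ by $(u-\phi)\bu/u$ lowers the energy by at least
\[
\int_{\{\phi>0,\,U>0\}}\bigl(2\nabla U\cdot\nabla\phi+|\nabla\phi|^2\bigr)+\int_{\{\phi>0,\,U\le0\}}\bigl(|\nabla\phi|^2+Q^2\bigr)>2\int\nabla U\cdot\nabla\phi\ge0 .
\]
This is impossible. The competitor is smaller than $\bu$ in modulus, so it is also admissible when $x_0\in\partial D$.

(ii) Suppose not. With the same order of choices,
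\[
U=(1-\delta)V+MV^2-|x-x_0|^2+\eta
\]
satisfies $\Delta U\ge0$ and $|\nabla U|>Q$ in $B$. The function $\phi=(U-\ba\cdot\bu)_+$ is nonzero and has compact support in $B$. Then
\[
J(\bu+\phi\ba)-J(\bu)\le\int\bigl(2\nabla U\cdot\nabla\phi-|\nabla\phi|^2+Q^2\chi_{\{\phi>0,\,\bu=0\}}\bigr)<0,
\]
because $|\nabla\phi|=|\nabla U|>Q$ a.e.\ on $\{\phi>0,\ \bu=0\}$.
\end{proof}

\section{Minimizing cones in the plane}\label{sec:planar}

In this section $n=2$, $\Sigma=\{x_2=0\}$ and $q(x_2)=|x_2|^{2\gamma}$.

\subsection{Single sectors}

\begin{lemma}\label{lem:wedge}
Every wedge is a minimizer.
\end{lemma}

\begin{proof}
Since $J(\bv)\ge J(|\bv|)$, it suffices to compare $\Phi$ with bounded scalar competitors $v\ge0$.

As $\Phi_1>0$ in $W$, we can write $\nabla\Phi=P(x_2,\Phi)$ there, for a vector field $P(x_2,s)$ defined for $s\ge0$. The equations satisfied by $\Phi$ become
\[
\partial_{x_2}P_2+P\cdot\partial_sP=0,\qquad |P(x_2,0)|^2=q .
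\]
Put $G(x_2,s)=2\int_0^sP(x_2,s')\,ds'$. Then $\partial_{x_2}G_2=q-|P|^2$, and therefore
\[
|\nabla v|^2+q\chi_{\{v>0\}}=|\nabla v-P(x_2,v)|^2\chi_{\{v>0\}}+\dv\bigl[G(x_2,v)\bigr].
\]
The integral of the last term depends only on the boundary values of $v$. The first term on the right vanishes for $v=\Phi$.
\end{proof}

\begin{lemma}\label{lem:stokes}
The map $\ba\Psi$ is not a minimizer.
\end{lemma}

\begin{proof}
Let $W'=\{\Psi>0\}$ and $\Psi_2=\partial_2\Psi=\cos^\gamma\!\beta\ r^\gamma\cos\gamma\vartheta$. For $\phi\in C_c^\infty(\R^2\setminus\{0\})$ and small $t$, define $v_t$ by $v_t(y+t\phi(y)e_2)=\Psi(y)$. A change of variables gives
\begin{multline*}
J(v_t)=\int_{W'}\Bigl[(1+t\partial_2\phi)\bigl(|\nabla\Psi|^2+q(y_2+t\phi)\bigr)\\
-2t\Psi_2\nabla\Psi\cdot\nabla\phi+\frac{t^2\Psi_2^2|\nabla\phi|^2}{1+t\partial_2\phi}\Bigr]dy .
\end{multline*}
The coefficient of $t^2$ is
\[
\int_{W'}\Bigl[\Psi_2^2|\nabla\phi|^2+\tfrac12\partial_2(q'\phi^2)\Bigr]
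=\int_{W'}\Psi_2^2|\nabla\phi|^2-\frac{\sin\beta}2\int_{\partial W'}q'\phi^2 .
\]
Take $\phi=\zeta/\Psi_2$ on $\overline{W'}$. On $\partial W'$, with outer normal $\nu$,
\[
\Psi_2^2=q\sin^2\beta,\qquad \frac{q'}q=\frac{2\gamma}{r\cos\beta},\qquad \frac{\partial_\nu\Psi_2}{\Psi_2}=-\frac{\gamma\cot\beta}r .
\]
Since $\Psi_2$ is harmonic, an integration by parts turns the coefficient into
\[
\int_{W'}|\nabla\zeta|^2-\gamma\tan\beta\int_{\partial W'}\frac{\zeta^2}r .
\]
For $\zeta=\zeta_0(L^{-1}\log r)$, with $\zeta_0\in C_c^\infty(\R)$ nonzero, the two integrals are of order $1/L$ and $L$. So the coefficient is negative for large $L$.
\end{proof}

\subsection{Hyperbolic necks and minimality}

Let $\mathcal S=\{t=\tau+i\theta:|\theta|<\beta\}$. The map $Z(t)=e^t-e^{-t}$ sends $\mathcal S$ conformally onto the neck
\[
N=\Bigl\{\frac{x_2^2}{\sin^2\beta}-\frac{x_1^2}{\cos^2\beta}<4\Bigr\}.
\]
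This set contains $\overline{W^+\cup W^-}$, and its boundary does not meet $\Sigma$. Put
\[
h_\pm=\kappa e^{\pm p\tau}\cos p\theta,\qquad \bw=(\ba h_++\bb h_-)\circ Z^{-1}\ \text{ in }N,
\]
and extend $\bw$ by zero. Its components are harmonic in $N$ and vanish on $\partial N$.

On $\theta=\pm\beta$ we have $|x_2|=2\cosh\tau\sin\beta$ and $|Z'|^2=2\cosh2\tau+2\cos2\beta$. Hence
\begin{equation}\label{eq:neck}
\frac{|\nabla\bw|^2}{Q^2}=\frac{2\cosh2p\tau+2\,\ba\cdot\bb}{(2\cosh\tau)^{2\gamma}\,(2\cosh2\tau+2\cos2\beta)}\qquad\text{on }\partial N .
\end{equation}
For $\gamma=1/2$ and $\ba\cdot\bb=0$, this ratio is identically $1$.

\begin{lemma}\label{lem:super}
If $\gamma\ge1/2$ and $\ba\cdot\bb\le\ell:=1+2\cos2\beta$, then $|\nabla\bw|\le Q$ on $\partial N$. Moreover, for every $\gamma$, we have $h_\pm\circ Z^{-1}>\Phi^\pm$ on $\overline{W^\pm}$.
\end{lemma}

\begin{proof}
Let $s=e^{-2|\tau|}\in(0,1]$. We have $2p\ge3$ and $\ell\ge0$. After multiplication by $s^p$, the denominator in \eqref{eq:neck} becomes
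\begin{align*}
(1+s)^{2\gamma}(1+2s\cos2\beta+s^2)&\ge(1+s)(1+2s\cos2\beta+s^2)\\
&=1+s^3+\ell(s+s^2)\ \ge\ 1+s^{2p}+2\ell s^p .
\end{align*}
The numerator becomes $1+s^{2p}+2(\ba\cdot\bb)s^p$. This proves the first claim.

The function $h_+\circ Z^{-1}-\Phi^+$ is harmonic in $W^+$ and positive on $\partial W^+$. It is $O(r^{p-2})$ at infinity, because $e^t=z(1+O(|z|^{-2}))$. The Phragm\'en--Lindel\"of principle shows that it is positive. The other sign is symmetric.
\end{proof}

\begin{proposition}\label{prop:min}
If $\gamma\ge1/2$ and \eqref{eq:suff} holds, then $\bu_0=\ba\Phi^++\bb\Phi^-$ is a minimizer.
\end{proposition}

\begin{proof}
Let $\bv$ minimize $J(\cdot\,;B_R)$ with boundary values $\bu_0$. Put
\[
\lambda=\inf\{\lambda'>0:\Omega_\bv\subset\lambda'N\}.
\]
We claim that $\lambda=0$.

Suppose that $\lambda>0$. Then $\Omega_\bv\subset\lambda N$, and there is a point $x_0\in\overline{\Omega_\bv}\cap\partial(\lambda N)$. This point lies neither on $\Sigma$ nor in $\overline{W^+\cup W^-}$.

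Let $\bw_\lambda=\lambda^p\bw(\cdot/\lambda)$. By Lemma \ref{lem:super} and compactness, there is $\delta>0$ such that $\bu_0\le(1-\delta)\bw_\lambda$ on $\partial B_R$, componentwise. The components of $\bv$ are subharmonic and vanish outside $\lambda N$, while those of $\bw_\lambda$ are harmonic in $\lambda N$. By the maximum principle, $\bv\le(1-\delta)\bw_\lambda$ in $B_R$.

Near $x_0$, the function $|\bw_\lambda|$ is the positive part of a smooth function, whose gradient at $x_0$ has length $|\nabla\bw_\lambda(x_0)|\le Q(x_0)$. So $|\bv|\le(1-\delta)|\bw_\lambda|$ contradicts Lemma \ref{lem:touch}(i), whether $x_0$ lies in $B_R$ or on $\partial B_R$.

Thus $\lambda=0$, which means that $\Omega_\bv\subset W^+\cup W^-$. Then $\bv\chi_{W^+}$ and $\bv\chi_{W^-}$ are competitors for $\ba\Phi^+$ and $\bb\Phi^-$. Lemma \ref{lem:wedge} gives $J(\bv;B_R)\ge J(\bu_0;B_R)$.
\end{proof}

\subsection{The energy of the neck}

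\begin{proposition}\label{prop:nonmin}
Let $0<\gamma<1$ and $\bu_0=\ba\Phi^++\bb\Phi^-$. There are competitors $\bv_L$, each equal to $\bu_0$ outside a ball, such that, as $L\to\infty$,
\begin{equation}\label{eq:energy}
J(\bv_L)-J(\bu_0)\longrightarrow
\frac{\sin^{1+2\gamma}\!\beta\,\cos\beta}{1+2\gamma}\;\frac{\Gamma(-p)^2}{\Gamma(-2p)}\;-\;2\pi\kappa^2\,\ba\cdot\bb .
\end{equation}
Here the energies are taken over any sufficiently large ball, $\Gamma$ is Euler's function, and $1/\Gamma(-3)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the competitor.} Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\zeta_\pm=\zeta(\pm\tau-L)$ and
\[
Z_L=\zeta_-e^t-\zeta_+e^{-t},\qquad \bv_L\circ Z_L=\ba\,\zeta_-h_++\bb\,\zeta_+h_-\quad\text{on }\mathcal S .
\]
For large $L$, the map $Z_L$ is a diffeomorphism onto its image. It is conformal except where $L\le|\tau|\le L+1$, and there its distortion is $O(e^{-2L})$. We extend $\bv_L$ by zero. Since $Z_L=\pm e^{\pm t}$ for $\pm\tau\ge L+1$, we have $\bv_L=\bu_0$ outside a ball.

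By symmetry, it suffices to compare the energy of $\bv_L$ on $Z_L(\{\tau>0\})$ with that of $\Phi$ on $W$, and to double the result. For $\tau>0$ we have $\bv_L\circ Z_L=\ba h_++\bb\,\zeta_+h_-$.

\emph{Step 2: the terms containing $h_-$.} The Dirichlet energy of $\zeta_+h_-$ converges to
\[
\int_{\{\tau>0\}}|\nabla h_-|^2=\int_{W\cap B_1}|\nabla\Phi|^2 .
\]
Up to an error $O(e^{-2L})$, the mixed term is
\[
2\,\ba\cdot\bb\int_{\{\tau>0\}}\nabla h_+\cdot\nabla(\zeta_+h_-)
=-2\,\ba\cdot\bb\int_{\{\tau=0\}}h_-\,\partial_\tau h_+=-\pi\kappa^2\,\ba\cdot\bb .
\]
Doubling gives the last term of \eqref{eq:energy}.

\emph{Step 3: the remaining terms.} These are the Dirichlet energy of $h_+\circ Z_L^{-1}$ and the volume term. Together they form the energy of $\Phi$ on $W\setminus B_1$ after the deformation $z\mapsto z+X$, where $X=-\zeta_+/z$.

In the variables $(\tau,\theta)$, write the density of this energy as $\mathsf e_0+\mathsf e_1+\mathsf e_2$. Here $\mathsf e_0$ is the undeformed density, $\mathsf e_1$ is linear in $X$, and $|\mathsf e_2|\le Ce^{(2p-4)\tau}$ uniformly in $L$. For $\tau\le L$ the deformation is conformal, so only the volume density changes. It equals
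\begin{align*}
A(\tau,\theta)&=|\sin\theta|^{2\gamma}\bigl[(2\cosh\tau)^{2p}-4\sin^2\theta\,(2\cosh\tau)^{2\gamma}\bigr]\\
&=A_0(\theta)e^{2p\tau}+A_1(\theta)e^{2\gamma\tau}+O(e^{(2p-4)\tau}),
\end{align*}
and the last two terms are $\mathsf e_1$ and $\mathsf e_2$.

The function $\Phi$ is harmonic in $W$ and satisfies the Bernoulli condition. Hence the first variation $\int_{\{\tau>\tau_0\}}\mathsf e_1$ reduces to a boundary term on $\{\tau=\tau_0\}$. By homogeneity, this term equals $C_*e^{2\gamma\tau_0}$ for $0\le\tau_0\le L$. Differentiating in $\tau_0$ gives $C_*=-\frac1{2\gamma}\int A_1\,d\theta$.

The volume term of $\Phi$ on $W\cap B_1$ equals $\frac1{2p}\int A_0\,d\theta$. Since $2p<4$, the remaining contribution to the energy difference converges to
\begin{equation}\label{eq:fp}
2\int_{-\beta}^\beta\Bigl[\int_0^\infty\bigl(A-A_0e^{2p\tau}-A_1e^{2\gamma\tau}\bigr)d\tau-\frac{A_0}{2p}-\frac{A_1}{2\gamma}\Bigr]d\theta .
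\end{equation}

\emph{Step 4: evaluation.} Put
\[
I(s)=2\int_0^\infty\bigl((2\cosh\tau)^{2s}-e^{2s\tau}-2s\,e^{(2s-2)\tau}\bigr)d\tau-\frac1s-\frac{2s}{s-1}.
\]
This function is meromorphic for $\operatorname{Re}s<2$. For $\operatorname{Re}s<0$ it equals $\int_\R(2\cosh\tau)^{2s}d\tau$, which is a Beta integral. Hence
\[
I(s)=\frac{\Gamma(-s)^2}{2\Gamma(-2s)},\qquad\text{and so}\qquad I(\gamma)=\frac{p}{2(1+2\gamma)}\,I(p).
\]
Therefore \eqref{eq:fp} equals
\[
I(p)\int_{-\beta}^\beta|\sin\theta|^{2\gamma}\Bigl(1-\frac{2p\sin^2\theta}{1+2\gamma}\Bigr)d\theta
=\frac{2I(p)}{1+2\gamma}\,\sin^{1+2\gamma}\!\beta\,\cos\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By Lemma \ref{lem:branch}, each term of the sum in (P4) is a minimizer. Lemma \ref{lem:stokes} excludes $\Psi$ and its reflection, so only wedges and double wedges remain. Wedges are minimizers by Lemma \ref{lem:wedge}.

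If $\gamma<1/2$, then $-3<-2p<-2$, so $\Gamma(-2p)<0$. Since $\ba\cdot\bb\ge0$, the limit in \eqref{eq:energy} is negative. If $\gamma=1/2$, the limit equals $-2\pi\kappa^2\,\ba\cdot\bb$, which is negative unless $\ba\cdot\bb=0$. The remaining assertions follow from Proposition \ref{prop:min}.
\end{proof}

\section{Improvement of flatness near a wedge}\label{sec:flat}

We return to arbitrary $n$. A minimizer in $B_4$ is \emph{normalized with slope $\sigma$} if $0\in\Gamma_\Sigma(\bu)$ and $\Sigma\cap B_4$ is given by $x_2=f(x_1,x'')$, where $f(0)=0$, $\nabla f(0)=0$ and $|\nabla f|\le\sigma$.

\begin{definition}
A normalized minimizer is \emph{$\eps$-flat} in the directions $e_1$ and $\ba\in\Sp$ if, in $B_1$,
\begin{equation}\label{eq:flat}
\Phi(x-\eps e_1)\le\ba\cdot\bu\le|\bu|\le\Phi(x+\eps e_1),\qquad|\bu-(\ba\cdot\bu)\ba|\le\eps .
\end{equation}
Flatness in another direction $e\in T_0\Sigma$ is defined by a rotation that fixes $e_2$.
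\end{definition}

Suppose that $|\bu-\ba\Phi|\le\delta$ in $B_2$, with $\delta$ and $\sigma$ small. By Lemma \ref{lem:nondeg}, $\Omega_\bu\cap B_1$ lies within distance $C\delta^{1/p}$ of $W$. Together with \eqref{eq:strict}, this shows that
\begin{equation}\label{eq:close}
|\bu-\ba\Phi|\le\delta\ \text{ in }B_2\quad\Longrightarrow\quad\bu\text{ is }C\delta^{1/p}\text{-flat}.
\end{equation}

\begin{proposition}[Improvement of flatness]\label{prop:improve}
There are positive constants $\eps_*,c_*,\varrho,C$, depending only on $n,m,\gamma$, with the following property. Let $\bu$ be normalized with slope $\sigma\le c_*\eps$, and $\eps$-flat in the directions $e_1,\ba$, where $\eps\le\eps_*$. Then $\bu_{0,\varrho}$ is $\eps/2$-flat in directions $e',\ba'$ with $|e'-e_1|+|\ba'-\ba|\le C\eps$.
\end{proposition}

\subsection{The linearized problem}

The displacement in the direction $e_1$ formally solves
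\begin{equation}\label{eq:lin}
\dv(\Phi_1^2\nabla\psi)=0\ \text{ in }W,\qquad\partial_\nu\psi=0\ \text{ on the faces}.
\end{equation}
Let $\vartheta_0=1,\vartheta_1,\dots$ be the Neumann eigenfunctions of
\[
-(\cos^2\!\gamma\theta\;\vartheta')'=\mu(\mu+2\gamma)\cos^2\!\gamma\theta\;\vartheta\qquad\text{on }(-\beta,\beta),
\]
with exponents $0=\mu_0<\mu_1<\cdots$. The function $w=\vartheta_k\cos\gamma\theta$ solves $-w''=(\mu_k+\gamma)^2w$ with the Robin condition $\partial_\nu w+\gamma\cot\beta\,w=0$. The Robin coefficient is positive. So the second eigenvalue exceeds the second Neumann eigenvalue, which is $p^2$. This gives
\begin{equation}\label{eq:gap}
\mu_1>1 .
\end{equation}

An \emph{elementary solution} is a finite sum of functions $r^{\mu_k}\vartheta_k(\theta)P(r^2,x'')$, where $P$ is a polynomial such that
\[
L_kP:=P_{rr}+\frac{1+2\gamma+2\mu_k}rP_r+\Delta_{x''}P=0 .
\]
Elementary solutions solve \eqref{eq:lin} and are smooth on $\overline W\setminus E$. On bounded sets they are Lipschitz and satisfy $|D^2\psi|\le C/r$. By \eqref{eq:gap}, they are differentiable at points of $E$, with gradient parallel to $E$.

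Let $S=W\cap\partial B_{1/2}$, and let $\|\cdot\|$ be the norm of $L^2(S)$ with weight $\Phi_1^2$.

\begin{lemma}\label{lem:lin}
Elementary solutions are dense in $C(\overline S)$. There are $\alpha,C>0$ such that every elementary solution $\psi$ satisfies
\[
|\psi(x)-b_0-b\cdot x''|\le C\|\psi\|\,|x|^{1+\alpha}\qquad\text{in }W\cap B_{1/4},
\]
for some $b_0\in\R$ and $b\in\R^{n-2}$ with $|b_0|+|b|\le C\|\psi\|$.
\end{lemma}

\begin{proof}
The map $P\mapsto L_k\bigl((\frac14-|x|^2)P\bigr)$ acts on the polynomials in $r^2,x''$ without raising the degree. It is injective, by integration by parts with the weight $r^{1+2\gamma+2\mu_k}$. Hence it is bijective, and every such polynomial agrees on $\partial B_{1/2}$ with a solution of $L_kP=0$.

Now let $g\in C(\overline S)$. After subtracting a function of $x''$, we may assume that $g=0$ on $E$. The $\vartheta_k$ span a dense subspace of $C[-\beta,\beta]$. So $g$ is a uniform limit of finite sums of terms $g_k(x'')\vartheta_k(\theta)$, with $g_k$ continuous and zero near $E$. Approximating $g_k/r^{\mu_k}$ by polynomials proves the density.

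For the estimate, split $\psi$ into homogeneous solutions. By Green's formula, solutions of different degrees are orthogonal on spheres, for the weight $\Phi_1^2$. The solutions of degree $0$ are the constants. Those of degree $1$ are the linear functions of $x''$. By \eqref{eq:gap}, all other degrees are at least $1+\alpha$, where $\alpha=\min\{1,\mu_1-1\}$. This gives the stated estimate in weighted $L^2$ average over $W\cap B_\rho$, for every $\rho\le1/2$.

Finally, $\Phi_1^2$ is comparable to $x_1^{2\gamma}$ in the convex cone $W$. For this weight the Sobolev inequality holds in $W$, with effective dimension $n+2\gamma$ and no boundary condition \cite{CRS16}. Moser iteration then gives the pointwise estimate.
\end{proof}

\subsection{Barriers with a corner on $\Sigma$}

From now on, an elementary solution is restricted to $\overline W\cap\overline{B_1}$ and then extended to a Lipschitz function on $\R^n$.

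\begin{lemma}\label{lem:barrier}
Let $\psi$ be an elementary solution and $\eta\in(0,1)$. Let $\bu_k$ be normalized minimizers with slopes $\sigma_k=o(\eps_k)$, where $\eps_k\to0$, and let $\ba_k\in\Sp$. The following holds for large $k$.
\begin{enumerate}[(i)]
\item Suppose that $|\bu_k|\le\Phi(x+2\eps_ke_1)$ in $B_{3/4}$, and that $|\bu_k|\le\Phi(x+\eps_k\psi(x)e_1)$ near $\partial B_{1/2}$. Then
\[
|\bu_k|\le\Phi\bigl(x+\eps_k(\psi(x)+4\eta)e_1\bigr)\quad\text{in }B_{1/2}.
\]
\item Suppose that $\ba_k\cdot\bu_k\ge\Phi(x-2\eps_ke_1)$ in $B_{3/4}$, and that $\ba_k\cdot\bu_k\ge\Phi(x+\eps_k\psi(x)e_1)$ near $\partial B_{1/2}$. Then
\[
\ba_k\cdot\bu_k\ge\Phi\bigl(x+\eps_k(\psi(x)-4\eta)e_1\bigr)\quad\text{in }B_{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $k$ and write $B=B_{1/2}$. Error terms may depend on $\psi$ and $\eta$.

\emph{Step 1: construction.} For a small fixed $c>0$, the function $\psi_0=-r-cx_1$ satisfies $|\psi_0|\le2$ in $B_1$, and
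\[
\dv(\Phi_1^2\nabla\psi_0)\le-\Phi_1^2/r\ \text{ in }W,\qquad\partial_\nu\psi_0=c\sin\beta\ \text{ on the faces}.
\]
For (i), put $\tilde\psi=\psi+\eta\psi_0$.

Extend $f$ to a $\sigma$-Lipschitz function. Let $f_s$ be its mollification at scale $s$ by a symmetric kernel, with $f_0=f$. For $t$ in a bounded interval, define
\begin{gather*}
F_t(y)=y-\eps\bigl(\tilde\psi(y)+t\bigr)e_1+g_t(y)e_2,\\
g_t(y)=f_{r(y)}\bigl(y_1-\eps(\tilde\psi(y)+t),\,y''\bigr).
\end{gather*}
On $W\cap B_1$ we have $|g_t|+|\nabla g_t|+r|D^2g_t|\le C\sigma$. The map $F_t$ is bi-Lipschitz and sends $E\cap B_1$ into $\Sigma$. Since $|f_s-f|\le\sigma s$, on the faces we have $\dd(F_t(y))=(1+O(\sigma))|y_2|$.

Set $V_t=\Phi\circ F_t^{-1}$. By \eqref{eq:cone}, in $\overline B$,
\begin{equation}\label{eq:Vt}
V_t(x)=\Phi\bigl(x+\eps(\tilde\psi(x)+t+o(1))e_1\bigr).
\end{equation}

\emph{Step 2: three strict inequalities.} The chain rule gives
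\begin{align*}
(\nabla V_t)\circ F_t&=\nabla\Phi+\eps\Phi_1\nabla\tilde\psi+o(\eps)r^\gamma,\\
(\Delta V_t)\circ F_t&=\eps\,\Phi_1^{-1}\dv(\Phi_1^2\nabla\tilde\psi)+o(\eps)r^{\gamma-1}.
\end{align*}
On the faces, $\nabla\Phi=-|y_2|^\gamma\nu$. Hence, in $\overline B$ and for small $\eps$:
\begin{enumerate}[(a)]
\item $\Delta V_t<0$ in $\{V_t>0\}$;
\item $|\nabla V_t|<Q$ on the images of the faces;
\item at each point of $F_t(E)$, the tangent cone of $\{V_t>0\}$ is a dihedral angle of opening less than $2\beta$.
\end{enumerate}
To see (c), note that the term $\eta\psi_0$ moves each face inward by an angle at least $c'\eta\eps$. The term $\psi$ contributes a shear along $E$, which changes the opening by $O(\eps^2)$. The term $g_t$ changes it by $O(\sigma)$.

\emph{Step 3: sliding.} Consider the property
\begin{equation}\label{eq:sep}
|\bu|<V_t\qquad\text{on }\overline{\Omega_\bu}\cap\overline B .
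\end{equation}
It is open in $t$. By the hypotheses, \eqref{eq:Vt} and \eqref{eq:strict}, it holds for some bounded $t>3\eta$. For the same reasons, the inequality holds on $\overline{\Omega_\bu}\cap\partial B$ for all $t\ge3\eta$.

Decrease $t$, and suppose that \eqref{eq:sep} first fails at some $t\ge3\eta$. Then $|\bu|\le V_t$ in $B$, with equality at a point $x_0\in\overline{\Omega_\bu}\cap B$. There are three cases.
\begin{itemize}
\item If $V_t(x_0)>0$, then (a) contradicts the subharmonicity of $|\bu|$.
\item If $x_0$ lies on the image of a face, then (b) contradicts Lemma \ref{lem:touch}(i).
\item Otherwise $x_0\in F_t(E)\subset\Sigma$, so $x_0$ is a contact point. By (P3) and Lemma \ref{lem:nondeg}, it has a nonzero $p$-homogeneous blow-up limit. This limit is supported in the dihedral angle of (c). The trace on the unit sphere of a component of its positivity set has the same first Dirichlet eigenvalue as the trace of $W$. The trace of the dihedral angle has a strictly larger one. This contradicts domain monotonicity.
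\end{itemize}
So \eqref{eq:sep} holds for $t=3\eta$, and (i) follows from \eqref{eq:Vt}.

\emph{Step 4: the lower bound.} For (ii), take $\tilde\psi=\psi-\eta\psi_0$. This reverses the inequalities in (a), (b) and (c). Starting from a sufficiently negative value, increase $t$ up to $-3\eta$, and consider the property
\[
\ba\cdot\bu>V_t\qquad\text{on }F_t(\overline W)\cap\overline B .
\]
As before, at a first failure there is a touching point $x_0\in B$.

If $V_t(x_0)>0$, a harmonic function is touched from below by a strictly subharmonic one. On the image of a face, Lemma \ref{lem:touch}(ii) is violated. If $x_0\in F_t(E)$, then $x_0\notin\Omega_\bu$ by the strong maximum principle, so $x_0$ is a contact point. The positivity set of its blow-up limit contains a dihedral angle of opening greater than $2\beta$. This again contradicts domain monotonicity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:improve}}

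The constants $C$ and $\alpha$ below depend only on $n,m,\gamma$. We fix $\varrho<1/4$ at the end of the proof. Suppose that the statement fails. Then there are counterexamples $\bu_k$ that are $\eps_k$-flat in the directions $e_1,\ba_k$, with $\eps_k\to0$ and slopes $\sigma_k=o(\eps_k)$. We pass to subsequences freely.

\emph{Step 1: the new direction in the target.} Let $\bu_k^\perp=\bu_k-(\ba_k\cdot\bu_k)\ba_k$. The function $|\bu_k^\perp|$ is subharmonic, at most $\eps_k$, and zero outside $W-\eps_ke_1$. Comparison with a harmonic function and the boundary Harnack principle \cite{JK82} give
\begin{equation}\label{eq:perp}
|\bu_k^\perp|\le C\eps_k\Phi(x+\eps_ke_1)\qquad\text{in }B_{3/4}.
\end{equation}
So $\bu_k^\perp/\eps_k$ converges uniformly in $B_{3/4}$ to a map $\bh$ that is harmonic in $W$ and satisfies $|\bh|\le C\Phi$. By the same principle, $\bh/\Phi$ is H\"older continuous up to $\partial W$. We decrease $\alpha$ so that it does not exceed this H\"older exponent.

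Let $x^*=\varrho e_1$ and $\ba_k'=\bu_k(x^*)/|\bu_k(x^*)|\in\Sp$. Then
\[
\ba_k'=\ba_k+\eps_k\bigl(\bh(x^*)/\Phi(x^*)+o(1)\bigr).
\]
Thus $|\ba_k'-\ba_k|\le C\eps_k$, and for large $k$
\begin{equation}\label{eq:newperp}
|\bu_k-(\ba_k'\cdot\bu_k)\ba_k'|\le|\bu_k-(\ba_k\cdot\bu_k)\ba_k'|\le C\eps_k\varrho^{p+\alpha}\qquad\text{in }B_\varrho .
\end{equation}
Moreover, by \eqref{eq:perp}, in $B_{3/4}$,
\[
|\ba_k'\cdot\bu_k-\ba_k\cdot\bu_k|\le C\eps_k^2\,\Phi(x+\eps_ke_1).
\]
Using \eqref{eq:strict} and $\ba'_k\cdot\bu_k\ge0$, we deduce that $\ba_k'\cdot\bu_k\ge\Phi(x-2\eps_ke_1)$ in $B_{3/4}$.

\emph{Step 2: trapping between linear solutions.} On compact subsets of $W\cap B_{3/4}$, the functions $(\ba_k'\cdot\bu_k-\Phi)/\eps_k$ are eventually harmonic and bounded. By \eqref{eq:flat}, they converge locally uniformly to $\phi\,\Phi_1$, where $\phi$ is continuous and $|\phi|\le1$. On such sets $|\bu_k|-\ba_k'\cdot\bu_k=O(\eps_k^2)$, so $(|\bu_k|-\Phi)/\eps_k$ has the same limit.

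Let $\eta=\varrho^{1+\alpha}$. By Lemma \ref{lem:lin}, there are elementary solutions $\psi^\pm$ such that
\begin{gather*}
\psi^-<\phi<\psi^+\ \text{ on }S,\qquad\pm\psi^\pm>2\ \text{ on }\overline S\setminus S,\\
\|\psi^+-\psi^-\|\le\eta,\qquad\|\psi^+\|\le C .
\end{gather*}
For large $k$, near $\partial B_{1/2}$,
\[
\Phi(x+\eps_k\psi^-e_1)\le\ba_k'\cdot\bu_k\le|\bu_k|\le\Phi(x+\eps_k\psi^+e_1).
\]
Near points of $S$ this follows from the convergence. Near $\overline S\setminus S$ it follows from the bounds with $\pm2\eps_k$. Near the rest of the sphere, all terms vanish.

By Lemma \ref{lem:barrier}, the same inequalities hold in $B_{1/2}$ with $\psi^\pm\pm4\eta$ in place of $\psi^\pm$.

\emph{Step 3: conclusion.} Apply Lemma \ref{lem:lin} to $\psi^+$ and to $\psi^+-\psi^-$. This gives $b_0$ and $b$, with $|b|\le C$, such that
\[
|\psi^\pm-b_0-b\cdot x''|\le C\eta\qquad\text{in }W\cap B_\varrho .
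\]
Only points within distance $O(\eps_k)$ of $W$ matter in the inequalities of Step 2. Hence, in $B_\varrho$,
\begin{multline*}
\Phi\bigl(x+\eps_k(b_0+b\cdot x''-C\eta)e_1\bigr)\le\ba_k'\cdot\bu_k\\
\le|\bu_k|\le\Phi\bigl(x+\eps_k(b_0+b\cdot x''+C\eta)e_1\bigr).
\end{multline*}
Since $0\in\partial\Omega_{\bu_k}$, this forces $|b_0|\le C\eta$.

Let $e_k'$ be the unit vector in the direction of $(1,0,\eps_kb)$. Then $x_1+\eps_kb\cdot x''=x\cdot e_k'+O(\eps_k^2)$. Together with \eqref{eq:newperp}, this shows that $(\bu_k)_{0,\varrho}$ is $C\varrho^\alpha\eps_k$-flat in the directions $e_k',\ba_k'$. Choosing $\varrho$ so that $C\varrho^\alpha\le1/2$ gives a contradiction.\qed

\section{Structure of the contact set}\label{sec:structure}

\begin{proof}[Proof of Theorem \ref{thm:II}]
The first assertion is Lemma \ref{lem:nondeg}. Let $\omega$ be a Dini modulus for the tangent planes of $\Sigma$.

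\emph{Step 1: iteration.} Let $x$ be a contact point, and let $\rho$ be so small that $\omega(8\rho)\le c_*\eps_*/2$. Suppose that $\bu_{x,\rho}$ is $\eps_*$-flat in coordinates adapted to $T_x\Sigma$. Put
\[
\eps_0=\eps_*,\qquad\eps_{j+1}=\eps_j/2+\omega(8\varrho^{j+1}\rho)/c_* .
\]
By Proposition \ref{prop:improve} and induction, $\bu_{x,\varrho^j\rho}$ is $\eps_j$-flat. The directions change by at most $C\eps_j$ at each step. The Dini condition gives $\sum_j\eps_j<\infty$. So there is a wedge $\bw_x$ such that
\begin{equation}\label{eq:rate}
\sup_{B_1}|\bu_{x,s}-\bw_x|\le\delta(s)\qquad(0<s\le\rho),
\end{equation}
where $\delta(s)\to0$ as $s\to0$, and $\delta$ does not depend on $x$. If $\omega$ is a power, we may take $\delta$ to be a power.

Let $x_0\in\Reg(\bu)$. By \eqref{eq:close}, the assumption of this step holds, with a common $\rho$, at all contact points near $x_0$. So $\Reg(\bu)$ is relatively open. The map $x\mapsto\bw_x$ is a uniform limit of the continuous maps $x\mapsto\bu_{x,s}$. This proves (i). In the H\"older case, taking $s=|x-y|^{1/2}$ in \eqref{eq:rate} shows that this map is H\"older continuous.

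\emph{Step 2: the contact set.} Let $e(x)\in T_x\Sigma$ be the direction of $\bw_x$. By \eqref{eq:rate} and \eqref{eq:close}, any two contact points $x,y$ near $x_0$ satisfy
\[
|(y-x)\cdot e(x)|\le C\,\delta(C|y-x|)^{1/p}\,|y-x| .
\]
Consider a curve in $\Sigma$ lying over a line that is parallel to $e(x_0)$ and passes close to $x_0$. It runs from the interior of $\{\bu=0\}$ into $\Omega_\bu$, so it meets $\Gamma_\Sigma(\bu)$. By the inequality above, it does so only once. Hence $\Gamma_\Sigma(\bu)$ is locally a graph in $\Sigma$, with continuous conormal $e(x)$. This proves (ii).

\emph{Step 3: the two sheets.} Let $y\in\partial\Omega_\bu\setminus\Sigma$ be close to $x_0$. Let $x$ be a nearest contact point and $s=|y-x|$. The map $\bu_{x,2s}$ is close to $\bw_x$. By (ii) and the choice of $x$, the point $(y-x)/(2s)$ stays away from the edge of $\bw_x$. It is therefore close to one of the two faces, and away from the rescaled $\Sigma$.

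By (P5), the free boundary is a single $C^1$ graph over that face in a ball of radius $cs$ around $y$. Its normal differs from the normal of the face by $o(1)$ as $s\to0$. Together with the continuity of $x\mapsto\bw_x$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
Let $\mathcal Z$ be the set of contact points $x$ at which no blow-up limit is invariant along an $(n-2)$-dimensional subspace of $T_x\Sigma$.

We use the standard consequences of the Weiss formula in (P3). The density is upper semicontinuous, also along blow-up sequences with moving centers. A homogeneous minimizer is invariant in the direction of any contact point whose density equals the density at the origin. The density is positive on $\Gamma_\Sigma(\bu)$, by Lemma \ref{lem:nondeg}. Almgren's stratification principle, in the form given by White \cite{Whi97}, therefore yields
\[
\dim\mathcal Z\le n-3 .
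\]

A map that is independent of $x''$ is a minimizer in $\R^n$ if and only if it is a minimizer in the plane. One direction follows by slicing, and the other by cutting off a planar competitor in a long cylinder. So every contact point outside $\mathcal Z$ has a blow-up limit that is one of the minimizers of Theorem \ref{thm:I}.

Let $x_0$ be a branch point, with branches $\mathcal O_1,\dots,\mathcal O_k$, where $k\ge2$. By Lemma \ref{lem:branch}, the maps $\bu\chi_{\mathcal O_j}$ are minimizers, and their sum is $\bu$ near $x_0$. By Lemma \ref{lem:nondeg}, every blow-up limit of $\bu$ at $x_0$ is then a sum of $k$ nonzero blow-up limits of these maps, with disjoint positivity sets. Its positivity set is thus disconnected, and $x_0\in\Sing(\bu)$.

(i) In this range of parameters, Theorem \ref{thm:I} excludes double wedges. Hence $\Sing(\bu)\subset\mathcal Z$.

Let $n=3$, and suppose that distinct singular points $x_k$ converge to $x_0\in D$. Blow up at $x_0$ with the radii $|x_k-x_0|$. The limit $\bu_0$ has a contact point at $y=\lim(x_k-x_0)/|x_k-x_0|$, by Lemma \ref{lem:nondeg}. A blow-up limit of $\bu_0$ at $y$ is invariant in the direction $y$, so it is a wedge. By \eqref{eq:close}, there is $s>0$ such that $\bu_{x_k,\,s|x_k-x_0|}$ is $\eps_*$-flat for large $k$. Step 1 of the previous proof shows that $x_k$ is regular, a contradiction.

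(ii) If the branch point $x_0$ is not in $\mathcal Z$, one of its blow-up limits is a double wedge. Then $k=2$, and the two maps $\bu\chi_{\mathcal O_j}$ blow up to its two halves. Theorem \ref{thm:II} applies to each of them. Both contact sets are tangent at $x_0$ to the common edge.

(iii) The map is a minimizer by Theorem \ref{thm:I}, with $\ba\cdot\bb=0$, and by slicing. The free boundaries $\partial W^+$ and $\partial W^-$ of its two components meet exactly along $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
At a regular point we apply Theorem \ref{thm:II}. At any other contact point $x_0$, every blow-up limit is a double wedge, by Theorem \ref{thm:I}.

By Lemma \ref{lem:nondeg}, the set $\Omega_\bu$ then lies, near $x_0$, in two disjoint sectors slightly wider than $W^\pm$. It meets both sectors at every scale. By Lemma \ref{lem:branch}, $x_0$ is a branch point. Since $\mathcal Z$ is empty in the plane, Theorem \ref{thm:III}(ii) and Theorem \ref{thm:II} give isolation, uniqueness of the blow-up limit, and four $C^1$ arcs.

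The last assertion follows from Theorem \ref{thm:III}(i) and (iii), together with Lemma \ref{lem:branch}.
\end{proof}

\end{document}
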